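# An elementary proof of the Ohsawa–Takegoshi theorem on compact Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We give a short proof of L. Yi's extension theorem for singular hermitian line bundles on compact Kähler manifolds, without the two additional hypotheses of the original statement. The proof uses only smooth metrics and smooth test forms on the compact manifold itself. It needs neither Demailly's regularization theorem, nor complete Kähler metrics, nor the local extension theorem, nor strong openness. The positivity lost in smoothing the metric is controlled by a telescoping sum and the Sobolev inequality.*

## §0 Introduction

Let $(X,\omega)$ be a compact Kähler manifold of dimension $n$, and let $(E,h_E)$ be a holomorphic line bundle with a smooth metric. Consider $s\in H^0(X,E)$ whose divisor $Z$ is non-singular, so that $ds\neq0$ along $Z$. Let $L$ be a holomorphic line bundle with a possibly singular metric $h_L$. Locally we write $h_E=e^{-\varphi_E}$, $h_L=e^{-\varphi_L}$, $\Theta_E=i\partial\bar\partial\varphi_E$ and $\Theta_L=i\partial\bar\partial\varphi_L$. The assumptions are the following, for some smooth function $\alpha\geq1$:

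(1) $\Theta_L\geq0$ in the sense of currents;

(2) $\Theta_L\geq\alpha^{-1}\Theta_E$;

(3) $|s|^2:=|s|^2_{h_E}\leq e^{-\alpha}$, and $h_L$ restricts to a singular metric on $Z$.

For an $(m,0)$-form $v$ on an $m$-dimensional manifold, $|v|^2$ stands for $i^{m^2}v\wedge\bar v$.

**0.1 Theorem.** *Assume* (1)–(3), *and let $u\in H^0(Z,K_Z+L|_Z)$ satisfy $\|u\|^2:=\int_Z|u|^2e^{-\varphi_L}<\infty$. Then there is a section $U\in H^0(X,K_X+Z+L)$ with $U|_Z=u\wedge ds$ and*
$$\int_X\frac{|U|^2e^{-\varphi_L-\varphi_E}}{|s|^2\log^2|s|^2}\leq12\pi\int_Z|u|^2e^{-\varphi_L}.$$

This version of the Ohsawa–Takegoshi theorem [14] is due to Yi [18], with an unspecified numerical constant and under two more hypotheses. The first is that $u$ takes values in $\mathcal I_+(h_L|_Z)$, that is, $|u|^2e^{-(1+\varepsilon_0)\varphi_L}$ is locally integrable on $Z$ for some $\varepsilon_0>0$. This implies $\|u\|<\infty$, so Theorem 0.1 contains Yi's theorem. The second, called Hypothesis $\mathcal C$, is a continuity condition for weighted integrals over hypersurfaces parallel to $Z$. Later work of Cao [5] and Zhou–Zhu [19], [20] dispensed with these hypotheses, and also reached optimal constants and weakly pseudoconvex manifolds. Our contribution is the proof, not the statement.

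On pseudoconvex domains there are very short proofs of the extension theorem, such as [4] and the recent [6]. There the weight can be smoothed with no loss of positivity, which is impossible on a general compact Kähler manifold. The proofs that we know in the Kähler case are those of [18], [5], [19], [20]; see [15] for a recent account. They follow a common scheme, with these ingredients:

- Demailly's regularization theorems [8], [9], which give metrics with a small loss of positivity and with poles along an analytic set;
- $L^2$ estimates with an error term, obtained from complete Kähler metrics on the complement of that set;
- the local Ohsawa–Takegoshi theorem, used to build an approximate extension;
- the condition $u\in\mathcal I_+$, either assumed or deduced from the strong openness theorem of Guan–Zhou [13];
- a limit of singular integrals over thin tubes around $Z$, which is the purpose of Hypothesis $\mathcal C$ and of the limit theorems in [19], [20].

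We use none of them. Our starting point is Berndtsson's proof for smooth metrics [2], [3]. There one solves $\bar\partial V=\pm2\pi i\,u\wedge[Z]$ by duality and puts $U=sV$; this formulation also occurs in [1]. The dual inequality concerns test forms with values in $-L$, whose metric $e^{\varphi_L}$ is locally bounded. We smooth that metric by local convolutions and add a constant $2^{-k}$. The resulting loss of positivity gets multiplied by the unbounded function $\log|s|^{-2}$, and this is the one real difficulty. The new observation is that the unbounded function costs only a factor $k$, while the errors without that factor are summable in $k$. Since $\sum 1/k=\infty$, the total error tends to zero along a subsequence.

The metric is smoothed in §A. In §B we prove the a priori inequality for smooth metrics, and in §C we estimate its error term. The extension is constructed in §D and §E. Apart from basic properties of psh functions and currents, we use only the Kähler identities, the Hodge decomposition, and the Gårding and Sobolev inequalities on a compact manifold. A general reference is [11].

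## §A Approximation of the dual metric

Fix a smooth metric $h_0$ on $L$, with curvature $\Theta_0$, and write $h_L=h_0e^{-\varphi}$. The function $\varphi$ is quasi-psh, hence bounded above. For a smooth function $w>0$, we denote by
$$\Theta_w:=\Theta_0+i\partial\bar\partial\log w$$
the curvature of $h_0/w$. We also put
$$t:=-\log|s|^2\geq\alpha\geq 1,\qquad\eta:=1+t+\log t,\qquad\gamma:=\frac{1+1/t}{\eta}\,\Theta_E.$$
The coefficient of $\Theta_E$ in $\gamma$ lies between $0$ and $1/t\leq1/\alpha$. So $\gamma$, extended by zero on $Z$, is a convex combination of $0$ and $\Theta_E/\alpha$ with continuous coefficients. By (1) and (2),
$$\Theta_0+i\partial\bar\partial\varphi\geq\gamma.\tag{4}$$

**Lemma A.** *There are smooth functions $f_\nu>0$, continuous functions $\mu_\nu\geq0$ and a constant $C$ such that:*

(i) *$e^\varphi\leq f_\nu\leq C$ and $\mu_\nu\leq C$ at every point of $X$;*

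(ii) *$f_\nu\to e^\varphi$ and $\mu_\nu\to0$ almost everywhere as $\nu\to\infty$;*

(iii) *for every $\varepsilon>0$, the function $w=f_\nu+\varepsilon$ satisfies $w\Theta_w\geq w\gamma-(\mu_\nu+C\varepsilon)\omega$.*

Smoothings whose loss is bounded and tends to zero almost everywhere go back to [7], and the gluing formula below is the one used in [8]. The weak statement that we need follows from a direct computation.

*Proof.* Choose finitely many smooth real functions $\theta_j$ with $\sum\theta_j^2=1$, each compactly supported in a coordinate ball on which $\varphi+A|z|^2$ is psh for some constant $A$. Let $\rho_\nu$ be the standard radial mollifier of radius $1/\nu$. For large $\nu$, define near the support of $\theta_j$
$$\varphi_j:=\varphi*\rho_\nu+A/\nu^2,$$
using the $j$-th coordinates; we omit $\nu$ from the notation. The mean value inequality gives $\varphi\leq\varphi_j\leq C$. By (4) and the continuity of $\gamma-\Theta_0$,
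$$\Theta_0+i\partial\bar\partial\varphi_j\geq\gamma-\delta_\nu\omega$$
with positive constants $\delta_\nu\to0$. Psh functions belong to $W^{1,1}_{\rm loc}$, so $\varphi_j\to\varphi$ and $\partial\varphi_j\to\partial\varphi$ almost everywhere.

Set
$$f_\nu:=\sum_j\theta_j^2e^{\varphi_j},\qquad b_j:=\theta_j\,\partial(\varphi_j-\log f_\nu)+2\partial\theta_j.$$
Then $e^\varphi\leq f_\nu\leq C$. Almost everywhere we have $f_\nu\to e^\varphi$ and $\partial f_\nu\to e^\varphi\partial\varphi$, hence $b_j\to2\partial\theta_j$. Applying $i\partial\bar\partial$ to the identity $\sum\theta_j^2e^{\varphi_j-\log f_\nu}=1$ gives
$$f_\nu\,i\partial\bar\partial\log f_\nu=\sum_j\theta_j^2e^{\varphi_j}\,i\partial\bar\partial\varphi_j+R_\nu,$$
where
$$R_\nu:=\sum_je^{\varphi_j}\Big(i\,b_j\wedge\bar b_j-4i\,\partial\theta_j\wedge\bar\partial\theta_j+i\partial\bar\partial(\theta_j^2)\Big).$$
Since $i\,b_j\wedge\bar b_j\geq0$, we have $R_\nu\geq-C\omega$. Moreover $R_\nu\to e^\varphi\,i\partial\bar\partial\sum\theta_j^2=0$ almost everywhere. Let $\lambda_\nu$ be the least eigenvalue of $R_\nu$ with respect to $\omega$, and put $\mu_\nu:=\delta_\nu f_\nu+\max(0,-\lambda_\nu)$. Then (i) and (ii) hold, and $f_\nu\Theta_{f_\nu}\geq f_\nu\gamma-\mu_\nu\omega$.

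Finally, for $w=f_\nu+\varepsilon$,
$$w\,i\partial\bar\partial\log w=i\partial\bar\partial f_\nu-\frac{i\partial f_\nu\wedge\bar\partial f_\nu}{f_\nu+\varepsilon}\geq f_\nu\,i\partial\bar\partial\log f_\nu.$$
Thus $w\Theta_w\geq w\gamma-\mu_\nu\omega+\varepsilon(\Theta_0-\gamma)$, which gives (iii). ∎

## §B The a priori inequality for smooth metrics

For forms with values in $-L$, the symbols $|\cdot|$ and $\langle\cdot,\cdot\rangle$ refer to the fixed metrics $\omega$ and $h_0^{-1}$. The $dz_j$ are orthonormal at a point where $\omega=i\sum dz_j\wedge d\bar z_j$. Functions on $X$ are integrated against $dV=\omega^n/n!$, and $\Lambda$ is the adjoint of $\omega\wedge\cdot$.

To a $(0,n-1)$-form $\zeta$ with values in $-L$ we attach the positive $(n-1,n-1)$-form
$$T_\zeta:=i^{(n-1)^2}\,\bar\zeta\wedge\zeta\;h_0^{-1}.$$
For a real $(1,1)$-form $\sigma$, diagonalization shows that $\sigma\wedge T_\zeta=\langle\Lambda(\sigma\wedge\zeta),\zeta\rangle\,dV$. In particular,
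$$\omega\wedge T_\zeta=|\zeta|^2dV,\qquad i\partial t\wedge\bar\partial t\wedge T_\zeta=|\bar\partial t\wedge\zeta|^2dV.$$

Let $w>0$ be smooth. The metric $wh_0^{-1}$ on $-L$ has curvature $-\Theta_w$. We denote its Chern connection by $D'+\bar\partial$, and take adjoints with respect to $(a,b)_w:=\int_X\langle a,b\rangle w$.

**Lemma B.** *Suppose that $w\Theta_w\geq w\gamma-m\omega$ for a continuous function $m\geq0$. Let $\zeta$ be a smooth $(0,n-1)$-form with values in $-L$ such that $\bar\partial^*\zeta=0$. Then*
$$\int_X|D'\zeta|^2w\leq\int_X|\bar\partial\zeta|^2w+\int_X(m+Cw)|\zeta|^2,\tag{5}$$
*where $C$ depends only on $\gamma$ and $\omega$, and*
$$\pi\int_ZwT_\zeta\leq3\int_Xt^2|\bar\partial\zeta|^2w+\int_Xt\,m\,|\zeta|^2.\tag{6}$$

This is a variant of Berndtsson's basic estimate [2], [3], with the loss $m$ retained. The function $\eta$ is essentially that of [10], and identity (7) below is an integrated form of Siu's $\partial\bar\partial$-Bochner formula [16].

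*Proof.* We first show that for every smooth real function $\chi$,
$$\int_X\chi|D'\zeta|^2w+\int_X(\chi\Theta_w-i\partial\bar\partial\chi)\wedge wT_\zeta=\int_X\chi|\bar\partial\zeta|^2w+2\operatorname{Re}(\bar\partial\zeta,\bar\partial\chi\wedge\zeta)_w.\tag{7}$$
We have $\bar\partial^*\zeta=0$, and $D'^*\zeta$ and $\Lambda\zeta$ vanish for reasons of bidegree. So the Bochner–Kodaira–Nakano identity $\Delta''=\Delta'+[-\Theta_w,\Lambda]$ reads
$$\bar\partial^*\bar\partial\zeta=D'^*D'\zeta+\Lambda(\Theta_w\wedge\zeta).$$
Pairing it with $\chi\zeta$ gives
$$(\bar\partial\zeta,\chi\bar\partial\zeta+\bar\partial\chi\wedge\zeta)_w=(D'\zeta,\chi D'\zeta+\partial\chi\wedge\zeta)_w+\int_X\chi\Theta_w\wedge wT_\zeta.$$
Next, the Kähler identity $D'^*=i[\Lambda,\bar\partial]$ and $\bar\partial^*\zeta=0$ give
$$(\partial\chi\wedge\zeta,D'\zeta)_w=\big(i\Lambda\bar\partial(\partial\chi\wedge\zeta),\zeta\big)_w=-\int_Xi\partial\bar\partial\chi\wedge wT_\zeta-(\bar\partial\zeta,\bar\partial\chi\wedge\zeta)_w.$$
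Here we used that $i\Lambda(\partial\chi\wedge\cdot)$, acting on $(0,n)$-forms, is the pointwise adjoint of $\bar\partial\chi\wedge\cdot$. The real parts of the last two displays yield (7).

Taking $\chi=1$ in (7) proves (5).

By density, (7) holds for all real $\chi\in W^{1,1}(X)$, with $i\partial\bar\partial\chi$ acting as a current on the smooth form $wT_\zeta$. We apply it to $\chi=\eta\in W^{1,1}(X)$. The Poincaré–Lelong formula says that $-i\partial\bar\partial t=2\pi[Z]-\Theta_E$. On $X\setminus Z$,
$$-i\partial\bar\partial\log t=-t^{-1}\Theta_E+t^{-2}\,i\partial t\wedge\bar\partial t\geq-C\omega.$$
Being bounded above, $-\log t$ is therefore quasi-psh on $X$, and the part of its complex Hessian carried by $Z$ is nonnegative. Hence, as currents on $X$,
$$-i\partial\bar\partial\eta\geq2\pi[Z]-\eta\gamma+t^{-2}\,i\partial t\wedge\bar\partial t,$$
and the last form is integrable. It follows that the left side of (7) is at least
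$$2\pi\int_ZwT_\zeta+\int_Xt^{-2}|\bar\partial t\wedge\zeta|^2w-\int_X\eta\,m\,|\zeta|^2.$$
Since $\bar\partial\eta=(1+t)\,t^{-1}\bar\partial t$, the right side of (7) is at most
$$\int_X\big(\eta+(1+t)^2\big)|\bar\partial\zeta|^2w+\int_Xt^{-2}|\bar\partial t\wedge\zeta|^2w.$$
We cancel the common finite term. As $t\geq1$, we have $\eta\leq2t$ and $\eta+(1+t)^2\leq6t^2$, and (6) follows. ∎

## §C Minimal test forms and the error term

Fix a smooth $(0,n-1)$-form $\xi$ with values in $-L$. In this section $C$ may depend on $\xi$, but not on the integers $\nu$ and $k\geq1$. Put
$$w_{\nu,k}:=f_\nu+2^{-k},\qquad m_{\nu,k}:=\mu_\nu+C2^{-k},$$
with the constant of Lemma A, so that this pair satisfies the curvature assumption of Lemma B. The Hodge decomposition for the smooth metric $w_{\nu,k}h_0^{-1}$ gives smooth forms with
$$\xi=\xi_{\nu,k}+\bar\partial\beta_{\nu,k},\qquad\bar\partial^*\xi_{\nu,k}=0.\tag{8}$$
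(If $n=1$, then $\xi_{\nu,k}=\xi$.) By orthogonality, $\xi_{\nu,k}$ minimizes $\int_X|\zeta|^2w_{\nu,k}$ among the forms $\zeta=\xi-\bar\partial\beta$ with $\beta$ smooth. The corresponding error term in (6) is
$$e_{\nu,k}:=\int_Xt\,m_{\nu,k}\,|\xi_{\nu,k}|^2.$$

**Lemma C.** $\displaystyle\liminf_{k\to\infty}\ \liminf_{\nu\to\infty}\ e_{\nu,k}=0.$

*Proof. Step 1: a telescoping sum.* Let
$$N_{\nu,k}:=\int_X|\xi_{\nu,k}|^2w_{\nu,k}\leq\int_X|\xi|^2w_{\nu,k}\leq C,\qquad a_{\nu,k}:=2^{-k}\int_X|\xi_{\nu,k}|^2.$$
The form $\xi_{\nu,k}$ is a competitor in the minimum problem of index $k+1$, so
$$N_{\nu,k+1}\leq\int_X|\xi_{\nu,k}|^2w_{\nu,k+1}=N_{\nu,k}-\tfrac12a_{\nu,k}.$$
Hence $\sum_ka_{\nu,k}\leq2N_{\nu,1}\leq C$. By Fatou's lemma, the numbers $a_k:=\liminf_\nu a_{\nu,k}$ have a finite sum. Since $\sum1/k$ diverges,
$$\liminf_{k\to\infty}k\,a_k=0.\tag{9}$$

*Step 2: a rough bound in a better norm.* Write $w=w_{\nu,k}$ and $\zeta=\xi_{\nu,k}$. Let $D_0'$ be the $(1,0)$-part of the Chern connection of the fixed metric $h_0^{-1}$, so that $D_0'(w\zeta)=wD'\zeta$. The functions $w$ and $m_{\nu,k}$ are uniformly bounded, and $\int_X|\zeta|^2\leq C2^k$ by Step 1. So (5) gives
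$$\int_X|D_0'(w\zeta)|^2+\int_X|w\zeta|^2\leq C2^k.$$
On $(0,n-1)$-forms, $D_0'^*D_0'$ is the Laplacian $\Delta'$ of the fixed metrics, which is elliptic. Gårding's inequality thus gives $\|w\zeta\|^2_{W^{1,2}}\leq C2^k$. Put $p=(n+1)/n$. The Sobolev embedding $W^{1,2}\subset L^{2p}$ holds in real dimension $2n$, and $w\geq2^{-k}$. Therefore
$$\big\|\,|\xi_{\nu,k}|^2\big\|_{L^p}\leq C8^k.\tag{10}$$

*Step 3: conclusion.* Let $q=n+1$ be the exponent conjugate to $p$. Both $t$ and $|s|^{-1/q}$ belong to $L^q(X)$. The inequality $x\leq e^x$, applied to $x=t/(2q)-k\log8$, gives
$$t\leq Ck+C8^{-k}|s|^{-1/q}.$$
Consequently
$$t\,m_{\nu,k}\leq t\mu_\nu+Ck2^{-k}+C16^{-k}|s|^{-1/q}.$$
Multiply by $|\xi_{\nu,k}|^2$ and integrate, using Hölder's inequality and (10) for the first and third terms:
$$e_{\nu,k}\leq C\big(8^k\|t\mu_\nu\|_{L^q}+k\,a_{\nu,k}+2^{-k}\big).$$
By Lemma A and dominated convergence, $\|t\mu_\nu\|_{L^q}\to0$. Thus $\liminf_\nu e_{\nu,k}\leq C(ka_k+2^{-k})$, and (9) finishes the proof. ∎

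Step 1 is a discrete form of Struwe's monotonicity trick from the calculus of variations [17]. Keeping the term $|D'\zeta|^2$ of the Bochner formula, as in Step 2, is an idea used for another purpose in [12].

## §D Duality

We claim that every smooth $(0,n-1)$-form $\xi$ with values in $-L$ satisfies
$$\Big|\int_Zu\wedge\xi\Big|^2\leq\frac3\pi\,\|u\|^2\int_Xt^2|\bar\partial\xi|^2e^\varphi.\tag{11}$$
Indeed, $u$ is a holomorphic form of top degree on the compact manifold $Z$. By (8) and Stokes' formula, $\int_Zu\wedge\xi=\int_Zu\wedge\xi_{\nu,k}$. Also $\bar\partial\xi_{\nu,k}=\bar\partial\xi$. The inequality $w_{\nu,k}\geq e^\varphi$ holds at every point of $X$, and in particular on $Z$. The Cauchy–Schwarz inequality and (6) therefore give
$$\Big|\int_Zu\wedge\xi\Big|^2\leq\|u\|^2\int_Zw_{\nu,k}T_{\xi_{\nu,k}}\leq\frac{\|u\|^2}{\pi}\Big(3\int_Xt^2|\bar\partial\xi|^2(f_\nu+2^{-k})+e_{\nu,k}\Big).$$
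Take the lower limit in $\nu$, and then in $k$. Dominated convergence and Lemma C give (11).

Let $H$ be the Hilbert space of measurable $(0,n)$-forms $g$ with values in $-L$ such that $\int_Xt^2|g|^2e^\varphi<\infty$. It contains all bounded forms, since $t^2e^\varphi$ is integrable. By (11),
$$\bar\partial\xi\longmapsto2\pi i\int_Zu\wedge\xi$$
is a well-defined linear functional on a subspace of $H$, and the square of its norm is at most $12\pi\|u\|^2$. The Hahn–Banach and Riesz theorems provide a measurable $L$-valued $(n,0)$-form $V$ such that
$$\int_X\frac{|V|^2e^{-\varphi_L}}{t^2}\leq12\pi\|u\|^2\tag{12}$$
and
$$\int_XV\wedge\bar\partial\xi=2\pi i\int_Zu\wedge\xi\qquad\text{for all smooth }\xi.\tag{13}$$
By (12) and the Cauchy–Schwarz inequality, $V$ has $L^1$ coefficients.

## §E End of the proof

Put $U:=sV$. Then (12) is the estimate of Theorem 0.1. By (13), $\bar\partial V=0$ on $X\setminus Z$ in the sense of distributions, so $U$ is holomorphic there.

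Near a point of $Z$, choose frames of $E$ and $L$ and coordinates $(z',z_n)$ on a polydisk in which $s=z_n$. Let
$$V_0:=u(z')\wedge\frac{dz_n}{z_n}.$$
Since $\bar\partial(dz_n/z_n)=2\pi i\,[Z]$, the form $V_0$ satisfies (13) for every $\xi$ with compact support in the polydisk. So $V-V_0$ is a locally integrable $\bar\partial$-closed $(n,0)$-form, and hence is holomorphic. It follows that
$$U=u(z')\wedge dz_n+z_n(V-V_0)$$
is holomorphic across $Z$ and restricts to $u\wedge ds$. Theorem 0.1 is proved. ∎

## §F Comments

The section $u$ enters the estimates only through one Cauchy–Schwarz inequality on $Z$. No local extension of $u$ is ever integrated against the singular weight. This is why Hypothesis $\mathcal C$, the ideal $\mathcal I_+$ and the local extension theorem play no role.

Yi [18, §F] already considered everywhere smooth approximations with a bounded loss of positivity, and pointed out that the product of the loss with the twisting function could not be estimated. In the dual formulation, that product is the term $e_{\nu,k}$. We do not need to bound it uniformly in $\xi$. It is enough to make it small for one test form at a time, along a subsequence that may depend on the form, because the limiting inequality (11) has a universal constant.

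The constant $12\pi$ is not optimized, and the argument uses the compactness of $X$. For optimal constants, higher codimension and weakly pseudoconvex manifolds we refer to [5], [19], [20].
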